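\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\setlist[enumerate]{label=$(\roman*)$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\V}{\mathcal V}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{All Equilibria of the Combinatorial Vickrey Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Bayes--Nash equilibria of the Vickrey--Clarke--Groves auction for heterogeneous goods when the prior has a positive density on monotone valuations. The result allows two or more bidders, mixed strategies, correlated values, and any tie-breaking rule. In every equilibrium, either each bidder reports truthfully on a fixed family of bundles, or the bidders treat the whole supply as one object and play an equilibrium of the second-price auction. The same argument characterizes ex post equilibria with two bidders, the case not covered by the theorem of Holzman and Monderer. We then add reserve prices. With several goods, the truthful outcome is the only equilibrium outcome if and only if at most one good has a reserve price of zero. With three or more bidders, positive reserve prices also give uniqueness for additive, gross substitutes, submodular, and subadditive valuations.
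\end{abstract}

\section{Introduction}

A mechanism can make truthful reporting a dominant strategy and still have many other equilibria. A bidder is indifferent about the parts of her bid that never affect the outcome, and which parts those are depends on how her opponents bid. The Vickrey--Clarke--Groves (VCG) auction is the leading example \citep{vickrey,clarke,groves}. Suppose that two goods are for sale and that all of a bidder's opponents bid only for the pair. One good then costs her as much as both, so she loses nothing by bidding only for the pair herself. In this equilibrium the goods are never divided, however large the gain from dividing them.

Such equilibria are hard to dismiss in combinatorial auctions. A truthful bid lists a value for every bundle, and a bidder who can obtain the same payoff from a short bid has little reason to prepare a long one. A seller would therefore like to know which equilibria exist and whether a small change in the rules removes the inefficient ones.

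The known answers require at least three bidders. \citet{bh} find all equilibria for a single good, and \citet{bhlmz} do so for identical units with nonincreasing marginal values. In both settings a reserve price gives uniqueness. For heterogeneous goods, \citet{hm} characterize a more demanding notion: pure ex post equilibria that remain equilibria under every tie-breaking rule and after any set of bidders is removed. Their conclusion fails with two bidders. To our knowledge, neither the two-bidder case nor the set of Bayes--Nash equilibria with heterogeneous goods has been characterized.

Our first result settles both problems. Theorem~\ref{th:all} lists the Bayes--Nash equilibria for any number of goods and any $n\ge2$ bidders. They are of two kinds. In a \emph{bundling equilibrium}, each bidder reports her true values on a fixed family of bundles. With three or more bidders this family is common to all and is closed under complements and disjoint unions. With two bidders one family is arbitrary and the other consists of its complements. All remaining equilibria treat the supply as a single object. Thus, whenever an equilibrium sometimes divides the goods, it is in pure strategies, involves no overbidding, and is an equilibrium under every prior. The proof goes through a prior-free statement, Theorem~\ref{th:structure}, which also yields the ex post equilibria with two bidders.

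Our second result concerns reserve prices. Theorem~\ref{th:reserve} shows that, with at least two goods, every equilibrium has the truthful outcome exactly when at most one good has a zero reserve price. This holds even with two bidders, where uniqueness fails for a single good. Theorem~\ref{th:domains} shows that with three or more bidders, positive reserve prices also give uniqueness on the usual restricted classes of valuations, and with bounded values. Since the reserve prices can be arbitrarily small, the seller can bring every equilibrium arbitrarily close to efficiency without knowing the prior.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:all} treats the auction without reserve prices, Section~\ref{sec:reserve} adds them, and Section~\ref{sec:discussion} describes the limits of the results. Proofs are in the appendix.

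\section{Related literature}\label{sec:lit}

\citet{bh} characterize the equilibria of the second-price auction with independent values and at least three bidders, and \citet{bhlmz} extend the analysis to identical units. The threshold equilibria in Theorem~\ref{th:all} are theirs. From this work we also take the observation that equilibrium bids must almost surely be optimal ex post, and the use of a third bidder and a reserve price to rule out misreports on a single good. Under complete information far more is possible: \citet{bo} show that every individually rational outcome arises in some equilibrium of the combinatorial Vickrey auction.

Bundling equilibria were introduced by \citet{hkmt}, who identify the families that support symmetric ones. Our verification that bundling is an equilibrium follows their argument. \citet{hm} prove that, with at least three potential bidders, there are no other ex post equilibria in the sense described above. They also give the asymmetric two-bidder equilibrium in Example~\ref{ex:two}. Their definition requires equilibrium among every subset of the bidders. In a fixed Bayesian game this property is not available, and the threshold equilibria show that it can fail. A main step below is to prove that it fails only when the goods are treated as one object.

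\citet{rs} study the same ex post notion in abstract social choice problems. For unrestricted valuations and at least three alternatives, they show that reports must be truthful up to a constant, even with two agents. They also describe the intervals of misreports that two agents can sustain in one dimension, starting from the ``mean value exclusion'' property of \citet{hm}. The interval equilibria in Theorem~\ref{th:all} have this form, and our Lemma~\ref{lem:stair} is a relative of that property. Their uniqueness theorem does not apply to auctions, where valuations are monotone and depend only on one's own bundle.

Two further ideas in the proofs have precedents. The use of a third outcome to link pairwise comparisons goes back to \citet{roberts} and is applied to combinatorial auctions by \citet{lmn}. Absorbing a reserve price by relabeling both values and bids is used for single-item auctions by \citet{ft}. The relabeling that we need for several goods is not injective, so we check its properties directly.

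\section{Model}\label{sec:model}

\subsection{Valuations and the auction}

A seller offers a set $G$ of $m\ge1$ goods to $n\ge2$ bidders with quasilinear utility. A bundle $S\subseteq G$ is \emph{proper} if it is neither $\varnothing$ nor $G$. A \emph{valuation} is a function $v:2^G\to\mathbb R$ that is nondecreasing under inclusion and has $v(\varnothing)=0$. We write $\V\subset\mathbb R^{2^m-1}$ for the set of valuations and $\V^\circ$ for the strictly increasing ones. Types and bids both lie in $\V$, and distances are in the supremum norm. For $S\ne\varnothing$, let
\[
u_S(T)=\mathbf 1\{T\supseteq S\},\qquad e_S(T)=\mathbf 1\{T=S\},\qquad \kappa(T)=|T|.
\]
Two valuations are pooled by $(v\oplus w)(S)=\max_{T\subseteq S}\{v(T)+w(S\setminus T)\}$.

Each good $a$ has a reserve price $r_a\ge0$, and $r(S)=\sum_{a\in S}r_a$. The \emph{net valuation} of $v$ is
\[
v^r(S)=\max_{T\subseteq S}\{v(T)-r(T)\}.
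\]
It belongs to $\V$, and equals $v$ when $r=0$.

An allocation $x=(x_1,\dots,x_n)$ consists of disjoint bundles. Given bids $b_1,\dots,b_n$, the VCG auction chooses an allocation that maximizes the reported surplus
\begin{equation}\label{eq:reported}
\sum_j (b_j-r)(x_j).
\end{equation}
Ties are broken by a fixed measurable rule, which may be random and may depend on the bids. Bidder $i$ pays $r(x_i)+p_i(x_i)$, where
\[
p_i(S)=B_{-i}(G)-B_{-i}(G\setminus S),\qquad B_{-i}=\bigoplus_{j\ne i}b_j^r.
\]
Her payoff is therefore
\begin{equation}\label{eq:objective}
(v_i-r)(x_i)+\sum_{j\ne i}(b_j-r)(x_j)
\end{equation}
minus the term $B_{-i}(G)$, which she cannot influence. We call \eqref{eq:objective} her \emph{objective}.

\subsection{Priors and equilibria}

Types are drawn from a prior $F$ on $\V^n$ with marginals $F_i$. We always assume that $F$ has the same null sets as $F_1\otimes\dots\otimes F_n$. The prior is \emph{rich} if, in addition, each $F_i$ has a density and has support $\V$. Any prior with a positive joint density on $\V^n$ is rich.

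A strategy is a measurable map from types to distributions over bids. A strategy profile is an \emph{equilibrium} if almost every type of each bidder uses only bids that maximize her conditional expected payoff. Weakly dominated bids are allowed.

We call a pair $(v,b)$ of a type and a bid a \emph{play}. The next definition records what equilibrium requires of plays, without reference to probabilities.

\begin{definition}
An allocation \textbf{settles} a profile of plays $(v_i,b_i)_{i=1}^n$ if it maximizes both the reported surplus and every bidder's objective. A \textbf{system} is a tuple of closed sets $P_1,\dots,P_n\subseteq\V\times\V$ such that each profile in $\prod_iP_i$ is settled by some allocation. It is \textbf{full} if the types occurring in each $P_i$ are dense in $\V$.
\end{definition}

\begin{lemma}\label{lem:system}
A strategy profile is an equilibrium if and only if the chosen allocation almost surely settles the realized plays. In that case, the supports $P_i$ of the distributions of $(v_i,b_i)$ form a system, and the types occurring in $P_i$ are dense in the support of $F_i$.
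\end{lemma}

\section{Equilibria without reserve prices}\label{sec:all}

Throughout this section, $r=0$. For a family $\Sigma$ of bundles that contains $\varnothing$ and $G$, let
\[
v^\Sigma(S)=\max\{v(T):T\in\Sigma,\ T\subseteq S\}.
\]
This bid reports the true value of each bundle in $\Sigma$ and adds nothing beyond what monotonicity requires.

\begin{definition}
Families $\Sigma_1,\dots,\Sigma_n$, each containing $\varnothing$ and $G$, are \textbf{admissible} if either
\begin{enumerate}
\item $n=2$ and $\Sigma_2=\{G\setminus S:S\in\Sigma_1\}$; or
\item $n\ge3$ and all of them equal one family that is closed under complements and disjoint unions.
\end{enumerate}
\end{definition}

\begin{example}[\citealp{hm}]\label{ex:two}
Let $n=2$ and $G=\{a,a'\}$. The families $\Sigma_1=\{\varnothing,\{a\},G\}$ and $\Sigma_2=\{\varnothing,\{a'\},G\}$ are admissible. Bidder 2 offers nothing for $a$ alone, so $a'$ costs bidder 1 as much as both goods, and she has no reason to bid for it separately. The same reasoning applies to bidder 2.
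\end{example}

\begin{theorem}\label{th:all}
Let $r=0$ and let the prior be rich. A strategy profile is an equilibrium if and only if, up to null sets, it has one of the following forms.
\begin{enumerate}
\item \textbf{Bundling.} There are admissible families such that each bidder $i$ bids $v_i^{\Sigma_i}$.
\item \textbf{Threshold.} Here $n\ge3$, and each bidder $i$ bids $y_iu_G$. There are a bidder $k$ and a number $\theta\ge0$ such that
\[
y_k=\max\{v_k(G),\theta\},\qquad y_j=v_j(G)\,\mathbf 1\{v_j(G)>\theta\}\quad\text{for }j\ne k.
\]
\item \textbf{Intervals.} Here $n=2$, and each bidder $i$ bids $y_iu_G$. There is a family of disjoint bounded open intervals in $(0,\infty)$, each with one bidder designated as its leader. If $v_i(G)$ lies in one of them, then $y_i$ is its upper endpoint when $i$ is the leader and its lower endpoint when she is not. Otherwise $y_i=v_i(G)$. Whenever one bidder leads two intervals with a common endpoint $y$, the tie-breaking rule awards $G$ to the other bidder at the bids $(yu_G,yu_G)$.
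\end{enumerate}
\end{theorem}

Forms $(ii)$ and $(iii)$ are the familiar equilibria of a single-object auction. One might expect to combine them with bundling, for instance by letting one bidder overbid on a good while the others stay away from it. The theorem shows that no such combination is an equilibrium. This is the content of the following result.

\begin{theorem}\label{th:structure}
Let $r=0$ and let $(P_1,\dots,P_n)$ be a full system. Then either every bid in every $P_i$ is a multiple of $u_G$, or there are admissible families such that $b=v^{\Sigma_i}$ for all $i$ and all $(v,b)\in P_i$.
\end{theorem}

For intuition, consider a bidder who sometimes wins a proper bundle $S$. She compares $\varnothing$ with $S$, $S$ with $G$, and $\varnothing$ with $G$. An opponent of a suitable type can make any one of these comparisons decisive. As a result, each of the three bid differences
\[
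b(S),\qquad b(G)-b(S),\qquad b(G)
\]
is nondecreasing in the corresponding value difference, and is constant over any range in which it is untruthful. Suppose $b(S)$ is constant over some range of $v(S)$. Within that range, raise $v(G)$ a little and raise $v(S)$ by more. The third difference cannot fall and the second cannot rise, so $b(G)$ does not change. Repeating this shows that $b(G)$ stays fixed while $v(G)$ grows without bound, which cannot be optimal. With a single object there is only one comparison, and the argument has no force.

The proof must also handle bundles that only some types bid on, and opponents who bid high even when their values are zero. We show that at most one bidder can do the latter. This reduces the problem to two bidders, where we show that the family of bundles cannot depend on the type.

\subsection{Application: ex post equilibria with two bidders}

A profile of pure strategies is an \emph{ex post equilibrium} if each bid is a best response at every type profile in $\V^n$. The closures of the graphs of such strategies form a full system. Theorem~\ref{th:structure} therefore applies to any ex post equilibrium, for a fixed set of bidders and a single tie-breaking rule. In particular, it completes the characterization of \citet{hm}.

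\begin{corollary}\label{cor:two}
Let $n=2$ and $r=0$. A pair of pure strategies is an ex post equilibrium under every tie-breaking rule if and only if either
\begin{enumerate}
\item each bidder $i$ bids $v_i^{\Sigma_i}$, for admissible families $\Sigma_1,\Sigma_2$; or
\item each bidder $i$ bids $y_i(v_i)u_G$, where for all types and $i\ne j$,
\[
y_i(v_i)\ge y_j(v_j)\quad\Longrightarrow\quad y_j(v_j)\le v_i(G)\ \text{ and }\ v_j(G)\le y_i(v_i).
\]
\end{enumerate}
Profiles of the first kind remain equilibria when either bidder is removed. Those of the second kind do so if and only if $y_i(v)>0$ whenever $v(G)>0$.
\end{corollary}

The condition in $(ii)$ is that of ex post equilibrium in a second-price auction for $G$. It forces the bids described in Theorem~\ref{th:all}$(iii)$ at every positive value that is not an endpoint of an interval.

\section{Reserve prices}\label{sec:reserve}

An equilibrium has the \emph{truthful outcome} if, almost surely, its allocation maximizes $\sum_i(v_i-r)(x_i)$ and each bidder pays what she would pay for her bundle if all bids were truthful.

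\begin{theorem}\label{th:reserve}
Let $m\ge2$ and $n\ge2$, and let the prior be rich. Every equilibrium has the truthful outcome if and only if at most one good has a reserve price of zero.
\end{theorem}

Bundling is sustainable because a bidder who wants only part of a bundle receives the rest at no extra charge. A reserve price makes unwanted goods costly, so she must sometimes bid on exactly the goods that she wants. By Theorem~\ref{th:structure}, every type then reports her net value for that bundle truthfully. If two goods have no reserve price, the bidders can still tie them together.

The theorem does not need a third bidder. With one good and two bidders, interval equilibria survive above any reserve price. A second good removes them by creating the additional comparisons described above.

\subsection{Application: restricted classes of valuations}

Sellers often know that values are bounded or that goods are substitutes. With three bidders, uniqueness requires only that additive valuations be possible.

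\begin{theorem}\label{th:domains}
Let $n\ge3$, let $H\in(0,\infty]$, and let $0<r_a<H$ for every good $a$. Suppose that, for each bidder $i$,
\begin{enumerate}
\item all marginal values $v_i(S\cup\{a\})-v_i(S)$ are almost surely less than $H$; and
\item the support of $F_i$ contains every additive valuation with item values in $[0,H)$.
\end{enumerate}
Then every equilibrium has the truthful outcome.
\end{theorem}

The hypotheses hold when each $F_i$ has full support on the additive, gross substitutes, submodular, or subadditive valuations with marginal values below $H$. The class may differ across bidders, and no density is needed.

\begin{remark}
Two bidders do not suffice here. With additive types and bids, the auction separates into one second-price auction per good, and each of these has interval equilibria above its reserve price.
\end{remark}

An allocation that maximizes surplus net of reserve prices loses at most $r(G)$ of total value. This gives a welfare guarantee.

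\begin{corollary}
Suppose that Theorem~\ref{th:domains} applies, or that Theorem~\ref{th:reserve} applies with at most one zero reserve price. Then in every equilibrium, almost surely, the total value of the allocation is within $r(G)$ of the maximum.
\end{corollary}

\section{Discussion}\label{sec:discussion}

With heterogeneous goods, the VCG auction has only one source of multiplicity beyond those of the second-price auction: bidders may agree to ignore some bundles. Small reserve prices remove both sources while keeping truthful bidding dominant.

The classification in Theorem~\ref{th:all} uses the fact that values are unbounded. If they are bounded and there are no reserve prices, further equilibria appear. For example, one bidder can claim a good with a bid that no opponent would match, while the other goods are sold competitively. We do not classify these equilibria, although Theorem~\ref{th:domains} shows that reserve prices eliminate them with three or more bidders. That theorem in turn uses additive types, so it does not cover markets in which every bidder is known to have unit demand.

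\appendix
\section{Omitted proofs}

For a price function $p$ on bundles, let $D(v,p)=\argmax_S\{v(S)-p(S)\}$. When we say that a bidder \emph{receives} a bundle at a profile of plays, we refer to an allocation that settles the profile. Such an allocation satisfies
\begin{equation}\label{eq:demand}
x_i\in D(v_i,r+p_i)\cap D(b_i,r+p_i).
\end{equation}
The function $p_i$ is nondecreasing, with $p_i(\varnothing)=0$ and $p_i(G)=B_{-i}(G)$.

\subsection{Proof of Lemma~\ref{lem:system}}

Given $(v_i,b_i)$, bidder $i$'s payoff lies in $[-b_i(G),v_i(G)]$, so its conditional expectation is finite. A truthful bid attains the maximum of her objective against all opposing bids. Hence a bid is optimal if and only if it attains this maximum with conditional probability one. This proves the first claim.

Let $\pi_i$ be the distribution of $(v_i,b_i)$. Bidders randomize independently, so the joint distribution of plays has the same null sets as $\bigotimes_i\pi_i$. The set of profiles that some allocation settles is a finite union of closed sets. In equilibrium it has full measure, so it contains the support $\prod_iP_i$ of $\bigotimes_i\pi_i$. Finally, if $O\subseteq\V$ is open and $F_i(O)>0$, then $\pi_i(O\times\V)>0$, so $P_i$ meets $O\times\V$. \qed

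\subsection{Proof of Theorem~\ref{th:structure}}

Fix a full system with $r=0$. Call a bundle $S$ \emph{essential} for a valuation $b$ if $b(S)>b(T)$ for all $T\subsetneq S$. The empty bundle is always essential, and
\begin{equation}\label{eq:essential}
b(T)=\max\{b(S):S\subseteq T,\ S\text{ essential for }b\}.
\end{equation}
We repeatedly use the following fact.
\begin{quote}
(E) If $x$ settles a profile in which $v_j\in\V^\circ$, then all goods are allocated, $G\setminus x_j$ is essential for $B_{-j}$, and $x_i$ is essential for $b_i$ for every $i\ne j$.
\end{quote}
Indeed, if any of these failed, some goods could be moved to $j$ without lowering the sum of the others' bids. That would raise her objective.

When we single out two bidders $i$ and $j$, we fix plays for all other bidders and write $R$ for their pooled bid. If $n=2$, then $R=0$.

\begin{lemma}\label{lem:bound}
On any subset of $P_i$, the values $v(G)$ are bounded if and only if the bids $b(G)$ are bounded. Every $v\in\V$ occurs in some play in $P_i$.
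\end{lemma}

\begin{proof}
Fix $j\ne i$, $R$, and $K>0$. By density, choose $(v_0,b_0)\in P_i$ with $v_0(S)>K$ for all $S\ne\varnothing$. Then choose $(w,c)\in P_j$ with
\[
w(G)-w(S)>\max\{b_0(G),K\}+R(G)\qquad\text{for all }S\ne G.
\]
Let $p$ be the price function that $c$ and $R$ induce for $i$. Against $b_0$, and against any bid with $b(G)\le K$, bidder $j$ demands only $G$, so $i$ receives nothing. It follows that $p(S)\ge v_0(S)>K$ for $S\ne\varnothing$, and that $b(G)\le K$ implies $v(G)\le p(G)$.

Now let $(v,b)\in P_i$ have $v(G)\le K$. At the prices $p$, bidder $i$ receives nothing, so the maximum of $j$'s objective is at most $w(G)+R(G)$. Giving $G$ to $i$ is feasible, so $b(G)\le w(G)+R(G)$. The last claim follows from this bound, density, and closedness.
\end{proof}

Call $\Gamma\subseteq\mathbb R^2$ a \emph{staircase} if any two points $(s,y),(s',y')\in\Gamma$ with $y<y'$ satisfy
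\[
\max\{s,y\}\le\min\{s',y'\}.
\]
A \emph{gap} of $\Gamma$ is an open interval with endpoints $s$ and $y$, where $(s,y)\in\Gamma$ and $s\ne y$. Three properties follow directly.
\begin{itemize}
\item[(S1)] If $(s,y),(s',y')\in\Gamma$ and $s<s'$, then $y\le y'$.
\item[(S2)] All points whose first coordinate lies in a given gap have the same second coordinate.
\item[(S3)] If no gap meets $(\alpha,\infty)$, then each $(s,y)\in\Gamma$ has $y=s$ if $s>\alpha$, and $y\le\alpha$ if $s\le\alpha$.
\end{itemize}
For (S2), let the gap come from $(s_0,y_0)$ and let $s$ lie in it. Then $y>y_0$ would give $s\ge\max\{s_0,y_0\}$, and $y<y_0$ would give $s\le\min\{s_0,y_0\}$.

Fix $i$, $j$, and $R$. For a play $(v,b)\in P_i$, write $U=v\oplus R$ and $B=b\oplus R$. For $S\subsetneq T$, define
\[
\Gamma(S,T)=\bigl\{\bigl(U(T)-U(S),\,B(T)-B(S)\bigr):(v,b)\in P_i,\ S\text{ and }T\text{ essential for }B\bigr\}.
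\]

\begin{lemma}\label{lem:stair}
Each $\Gamma(S,T)$ is a staircase.
\end{lemma}

\begin{proof}
Take two plays, with pooled bids $B$ and $B'$, that give points $(s,y)$ and $(s',y')$ with $y<y'$. Choose $t\in(y,y')$ and $L>\max\{B(G),B'(G)\}$. Note that $t>0$. Give $j$ the type
\[
w(Z)=L\,|Z\setminus T|+t\,u_{G\setminus S}(Z)
\]
and any bid $c$ with $(w,c)\in P_j$.

Consider the first play, and let $E$ be the set of goods that $j$ does not receive. Since the allocation settles the profile, $E$ maximizes each of
\[
B(E)+w(G\setminus E),\qquad B(E)+c(G\setminus E),\qquad U(E)+c(G\setminus E).
\]
By the choice of $L$, every maximizer of the first expression lies in $T$. On subsets of $T$, that expression equals $B(E)+t\,\mathbf 1\{E\subseteq S\}$ plus a constant. Since $S$ and $T$ are essential, no other set can maximize it. As $y<t$, we get $E=S$. For the second play, $y'>t$ gives $E=T$ in the same way. The other two expressions now give $s,y\le c(G\setminus S)-c(G\setminus T)\le s',y'$.
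\end{proof}

\begin{lemma}\label{lem:three}
Let $S$ be proper and let $\Omega\subseteq\mathbb R^2$ be open. Suppose that for each $(\sigma,\mu)\in\Omega$ we are given a play in $P_i$ such that $U(S)=\sigma$, $U(G)=\mu$, and both $S$ and $G$ are essential for $B$.
\begin{enumerate}
\item If $\Omega\supseteq I\times(\mu_0,\infty)$ for an open interval $I$, then no gap of $\Gamma(\varnothing,S)$ meets $I$.
\item If all the given plays have $B(S)=\sigma$, then no gap of $\Gamma(\varnothing,G)$ contains the second coordinate of a point of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=B(S)$ and $z=B(G)$. Then
\[
(\sigma,y)\in\Gamma(\varnothing,S),\qquad(\mu-\sigma,z-y)\in\Gamma(S,G),\qquad(\mu,z)\in\Gamma(\varnothing,G).
\]

$(i)$ Suppose a gap meets $I$ in an interval $J$ of length $\ell>0$. By (S2), $y$ is constant on $J\times(\mu_0,\infty)$. Given $\mu_0<\mu<\mu'<\mu+\ell$, choose $\sigma,\sigma'\in J$ with $\sigma'-\sigma>\mu'-\mu$. Let $z$ and $z'$ belong to $(\sigma,\mu)$ and $(\sigma',\mu')$. Property (S1) gives $z\le z'$ for $\Gamma(\varnothing,G)$ and $z'\le z$ for $\Gamma(S,G)$. By (S1) again, $B(G)$ takes this common value at every point of $\Omega$ with second coordinate in $(\mu,\mu')$. These open intervals cover $(\mu_0,\infty)$, so $B(G)$ is constant on $J\times(\mu_0,\infty)$. But $b(G)\le B(G)$ and $v(G)\ge\mu-R(G)$, which contradicts Lemma~\ref{lem:bound}.

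$(ii)$ Otherwise, by (S2), $z$ is constant near some $(\sigma,\mu)\in\Omega$. Moving to $(\sigma+\varepsilon,\mu+2\varepsilon)$ raises $\mu-\sigma$ and lowers $z-y$. This contradicts (S1) for $\Gamma(S,G)$.
\end{proof}

Call a profile in $\prod_iP_i$ \emph{regular} if every type lies in $\V^\circ$ and every $D(v_i,p_i)$ is a singleton.

\begin{lemma}\label{lem:regular}
If bidder $i$ receives a proper bundle $X$ at a regular profile, then $b_i(X)=v_i(X)$.
\end{lemma}

\begin{proof}
By (E), some $j\ne i$ receives a bundle $Y\ne\varnothing$. Let $(v_0,b_0)$ and $(w_0,c_0)$ be the plays of $i$ and $j$. Keep all other plays fixed, and let $p$ be $i$'s price function at this profile. The bundle $S=G\setminus Y$ contains $X$ and is proper.

\step{Step 1: perturbing the two types.}
Regularity implies that
\begin{align}
&X\text{ is the only maximizer of }v_0(T)+R(S\setminus T)\text{ over }T\subseteq S,\label{eq:X}\\
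&Y\text{ is the only maximizer of }w_0(T)+R(G\setminus(X\cup T))\text{ over }T\subseteq G\setminus X.\label{eq:Y}
\end{align}
Indeed, another maximizer would be a second demanded bundle. Choose $\varepsilon>0$ so that, for $|s|\le\varepsilon$, the type $v^s=v_0+se_X$ lies in $\V^\circ$, satisfies \eqref{eq:X}, and has $D(v^s,p)=\{X\}$. Choose $\delta>0$ so that $w^L=w_0+\delta e_Y+Lu_Y$ lies in $\V^\circ$ for all $L\ge0$. Each $w^L$ satisfies \eqref{eq:Y}. Consequently, if $i$ has a type $v^s+tu_G$ with $t\ge0$, and $j$ has type $w_0$ or $w^L$, then whatever their bids in $P_i$ and $P_j$,
\begin{equation}\label{eq:link}
i\text{ receives }X\quad\Longleftrightarrow\quad j\text{ receives }Y.
\end{equation}

\step{Step 2: $S$ stays essential.}
Fix a bid $b^-$ for $v^{-\varepsilon}$ and a bid $c^L$ for each $w^L$. Let $p^L$ be the price function that $c^L$ and $R$ induce for $i$. Against $(w_0,c_0)$, the play $(v^{-\varepsilon},b^-)$ receives $X$. By \eqref{eq:link}, $w_0$ demands $Y$ at the prices induced by $b^-$ and $R$. At those prices $w^L$ demands only $Y$. By \eqref{eq:link} again, $X\in D(v^{-\varepsilon},p^L)$. Hence $D(v^s,p^L)=\{X\}$ for all $|s|<\varepsilon$ and all $L$.

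Now take any play $(v,b)\in P_i$ with $v=v^s+tu_G$, $|s|<\varepsilon$, and $t\ge0$. By Lemma~\ref{lem:bound}, $p^L(G)\ge c^L(G)>v(G)$ for large $L$, and then $D(v,p^L)=\{X\}$. Against $(w^L,c^L)$, therefore, $i$ receives $X$ and $j$ receives $Y$. By (E), $S$ is essential for $B$. Since the allocation settles the profile,
\begin{equation}\label{eq:UB}
U(S)=v_0(X)+s+R(S\setminus X),\qquad B(S)=b(X)+R(S\setminus X).
\end{equation}

\step{Step 3: the bid on $X$ is truthful.}
If $t>p(G)$, then $v$ receives $G$ against $(w_0,c_0)$, so $G$ is essential for $B$ by (E). Also $U(G)=v_0(G)+t$, because $p(G)\ge R(G)$. Lemma~\ref{lem:three}$(i)$ thus applies to the interval $I$ of radius $\varepsilon$ around $v_0(X)+R(S\setminus X)$. By Step 2 with $s=t=0$, the original play gives a point of $\Gamma(\varnothing,S)$ whose first coordinate is the center of $I$. No gap meets $I$, so its coordinates are equal. By \eqref{eq:UB}, $b_0(X)=v_0(X)$.
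\end{proof}

\begin{lemma}\label{lem:zero}
There is a bidder $k$ such that $(0,0)\in P_j$ for all $j\ne k$.
\end{lemma}

\begin{proof}
We first find regular profiles with arbitrarily small types. Fix $h\in\V^\circ$ taking distinct values on distinct bundles. Choose $K>n4^m$ distinct small numbers $s>0$, and for each bidder choose one bid for each type $sh$. Given the opponents' plays, at most $4^m$ values of $s$ make a bidder indifferent between two bundles. So at most a fraction $n4^m/K<1$ of the $K^n$ resulting profiles fail to be regular.

Consider a regular profile. If a bidder $k$ receives $G$, then $b_j(G)\le p_k(G)\le v_k(G)$ for all $j\ne k$. If nobody receives $G$, then Lemma~\ref{lem:regular} gives $b_j(G)\le\sum_ib_i(x_i)=\sum_iv_i(x_i)$ for all $j$. In both cases there is a $k$ such that $b_j(G)\le\sum_iv_i(G)$ for all $j\ne k$. Let the types tend to zero along a sequence on which $k$ is constant, and use closedness.
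\end{proof}

Let $\Sigma_i$ be the family of bundles that are essential for at least one bid in $P_i$.

\begin{lemma}\label{lem:twobidders}
If $n=2$, then $\Sigma_1,\Sigma_2$ are admissible. If moreover they contain a proper bundle, then $b=v^{\Sigma_i}$ for all $(v,b)\in P_i$ and both $i$.
\end{lemma}

\begin{proof}
Here $U=v$ and $B=b$. Each step applies to either bidder $i$, with opponent $j$. We use the types
\[
w_{S,L,\delta}(Z)=L\,|Z\setminus S|+\delta\,|Z|,\qquad L,\delta>0,
\]
which lie in $\V^\circ$. If $j$ has this type and $i$ bids $b$ with $b(G)<L$, then $j$ receives all of $G\setminus S$, so $i$ receives a subset of $S$.

\step{Step 1: a bundle stays essential when it becomes more attractive.}
Let $(v_0,b_0),(v,b)\in P_i$, with $S$ essential for $b_0$. We claim that $S$ is essential for $b$ if
\begin{equation}\label{eq:more}
v(S)-v(T)>v_0(S)-v_0(T)\qquad\text{for all }T\subsetneq S.
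\end{equation}
Take $L>\max\{b(G),b_0(G)\}$, and take $\delta$ with $\delta m<b_0(S)-b_0(T)$ for all $T\subsetneq S$. Give $j$ the type $w_{S,L,\delta}$ and any of its bids, inducing prices $p$ for $i$. Against $b_0$, she demands only $G\setminus S$. By (E), $i$ receives $S$, so $S\in D(v_0,p)$. By \eqref{eq:more}, $v$ strictly prefers $S$ to each smaller subset at the prices $p$. Hence $(v,b)$ also receives $S$, and (E) proves the claim.

The type $v=v_0+\kappa$ satisfies \eqref{eq:more} and lies in $\V^\circ$. For this type, (E) also shows that $G\setminus S$ is essential for $j$'s bid. Thus $S\in\Sigma_i$ implies $G\setminus S\in\Sigma_j$. Both families contain $\varnothing$, so they are admissible. From now on, assume that they contain a proper bundle.

\step{Step 2: upper bounds on bids.}
We show that, for proper $S$ and $(v_0,b_0)\in P_i$,
\begin{equation}\label{eq:nogap}
S\text{ essential for }b_0\quad\Longrightarrow\quad\text{no gap of }\Gamma(\varnothing,S)\text{ meets }(v_0(S),\infty).
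\end{equation}
Consider the types $v_0+su_S+tu_G$ with $s>0$ and $t>t_0$. By Step 1, $S$ is essential for their bids. Since $G\in\Sigma_i$, so is $G$ if $t_0$ is large enough. The pairs $(v(S),v(G))$ fill an open set $\Omega$. For each bounded open interval $I\subset(v_0(S),\infty)$, this set contains some $I\times(\mu_0,\infty)$. Lemma~\ref{lem:three}$(i)$ gives \eqref{eq:nogap}.

By (S3), $b(S)=v(S)$ for all these types. Lemma~\ref{lem:three}$(ii)$ then shows that no gap of $\Gamma(\varnothing,G)$ meets $(v_0(G)+t_0,\infty)$. We draw two conclusions for an arbitrary play $(v,b)\in P_i$. First, \eqref{eq:nogap} and (S3), applied to that play, give $b(T)\le v(T)$ for each proper $T$ that is essential for $b$. Second, $b(G)\le v(G)$ whenever $v(G)>v_0(G)+t_0$. This follows from (S3) if $G$ is essential for $b$, and from \eqref{eq:essential} otherwise.

\step{Step 3: types in $\V^\circ$ are truthful on proper bundles in $\Sigma_i$.}
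Let $(v,b)\in P_i$ with $v\in\V^\circ$, and let $S\in\Sigma_i$ be proper. Choose $\delta$ so that $\delta m$ is below every marginal value of $v$. Give $j$ the type $w=w_{S,L,\delta}$, with bid $c$. For large $L$, Step 1 shows that $G\setminus S$ is essential for $c$, and Step 2 gives $c(G\setminus S)=w(G\setminus S)$ and $c(G)\le w(G)$. The price of $S$ is therefore at most $\delta m$. Bidder $i$ receives a subset of $S$ and strictly prefers $S$ to the smaller ones, so she receives $S$. By (E), $S$ is essential for $b$.

In particular, \eqref{eq:nogap} applies with $v_0=\varepsilon\kappa$ for every $\varepsilon>0$. So no gap of $\Gamma(\varnothing,S)$ meets $(0,\infty)$, and $b(S)=v(S)$.

\step{Step 4: types in $\V^\circ$ are truthful on $G$.}
Let $G$ be essential for $b_0$, where $(v_0,b_0)\in P_i$. Fix a proper $S\in\Sigma_i$ and $\varepsilon>0$, and consider the types $v_0+\varepsilon\kappa+su_S+tu_G$ with $s,t>0$. By Steps 1 and 3, both $G$ and $S$ are essential for their bids, and $b(S)=v(S)$. By Lemma~\ref{lem:three}$(ii)$, no gap of $\Gamma(\varnothing,G)$ meets $(v_0(G)+\varepsilon m,\infty)$. Letting $\varepsilon\to0$ proves \eqref{eq:nogap} for the bundle $G$. Thus no bid exceeds the true value on an essential bundle, and \eqref{eq:essential} gives
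\begin{equation}\label{eq:under}
b\le v^{\Sigma_i}\qquad\text{for all }(v,b)\in P_i\text{ and both }i.
\end{equation}
An opponent of type $\delta\kappa$ therefore induces prices of at most $\delta m$. For small $\delta$, a given type $v\in\V^\circ$ receives $G$ against her, so $G$ is essential for each bid $b$ of that type. As in Step 3, $b(G)=v(G)$. We conclude that $b=v^{\Sigma_i}$ whenever $v\in\V^\circ$.

\step{Step 5: all other types.}
By \eqref{eq:under}, it remains to exclude $b(S)<v(S)$ for $S\in\Sigma_i$. If this occurs, choose $t$ and $\delta>0$ with $b(S)<t<t+\delta m<v(S)$. Give $j$ the type $w=w_{S,L,\delta}+tu_G$ with $L>b(G)$. She demands only $G$, so $i$ receives nothing. By Step 4, however, $j$ bids $w^{\Sigma_j}$. The price of $S$ is thus $w(G)-w(G\setminus S)=t+\delta|S|<v(S)$, which contradicts \eqref{eq:demand}.
\end{proof}

We now prove the theorem. If no $\Sigma_i$ contains a proper bundle, then every bid is a multiple of $u_G$ by \eqref{eq:essential}. Suppose that some $\Sigma_i$ does.

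If all bidders other than $i$ and $j$ have the play $(0,0)$, then $(P_i,P_j)$ is a full system for two bidders. By Lemma~\ref{lem:zero}, this holds for $(P_k,P_j)$ for every $j\ne k$. The first part of Lemma~\ref{lem:twobidders} shows that $\Sigma_k$, and hence every $\Sigma_j$, contains a proper bundle. The second part gives $b=v^{\Sigma_i}$ for all plays of all bidders. In particular, $(0,0)\in P_k$. So every pair of bidders forms a full system, and $\Sigma_j$ consists of the complements of the members of $\Sigma_i$ whenever $i\ne j$. This finishes the case $n=2$.

For $n\ge3$, it follows that all the families equal one family $\Sigma$ that is closed under complements. Let $S,T\in\Sigma$ be disjoint and let $Z=G\setminus(S\cup T)$. It suffices to show that $Z\in\Sigma$, and we may assume that all three sets are nonempty. Take $0<\delta<1/m$ and $L>m+1$, and consider the types
\[
v_1=\kappa,\qquad v_2=Lu_S+\delta\kappa,\qquad v_3=Lu_T,\qquad v_j=0\quad(j>3).
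\]
Then $B_{-1}(E)$ lies in $[2L,2L+\delta m]$ if $E\supseteq S\cup T$, and is at most $L+\delta m$ otherwise. So subsets of $Z$ cost bidder 1 less than $1$, and all other bundles cost her more than $m$. She receives $Z$. Since $v_2\in\V^\circ$, fact (E) gives $Z\in\Sigma$. \qed

\subsection{Proof of Theorem~\ref{th:all}}

$(\Leftarrow)$ We use Lemma~\ref{lem:system}. Consider form $(i)$, and let $W$ be the maximal reported surplus. Fix a bidder $i$ and any allocation. Shrink each opponent's bundle to a member of her family on which she bids the same amount, and give all remaining goods to $i$. This does not lower $i$'s objective. By admissibility, $i$'s new bundle lies in $\Sigma_i$, so her objective now equals the reported surplus. Her objective is therefore never above $W$. Since $b_i\le v_i$, it is at least $W$ at the chosen allocation. That allocation thus settles the profile, at every type profile and under every tie-breaking rule.

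For the other forms, write $s_i=v_i(G)$. When the bids are $y_iu_G$, giving $G$ to $i$ settles the profile if and only if
\begin{equation}\label{eq:win}
y_j\le\min\{s_i,y_i\}\quad\text{and}\quad s_j\le y_i\qquad\text{for all }j\ne i.
\end{equation}
In form $(ii)$, the highest bid is almost surely unique and \eqref{eq:win} is immediate. In form $(iii)$, no bid lies inside one of the intervals, so no bid lies strictly between the opponent's value and the opponent's bid. Hence \eqref{eq:win} holds whenever $y_i>y_j$. A tie has positive probability only at a common endpoint of two intervals with the same leader. The leader's value is then below that endpoint and the other bidder's value is above it. So \eqref{eq:win} holds exactly when the other bidder wins.

$(\Rightarrow)$ By Lemma~\ref{lem:system}, an equilibrium gives a full system. By Theorem~\ref{th:structure}, either form $(i)$ holds or all bids are multiples of $u_G$. In the latter case, let
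\[
A_i=\{(v(G),b(G)):(v,b)\in P_i,\ v\in\V^\circ\}.
\]
Every $s>0$ is the first coordinate of a point of $A_i$. A bidder faces the same price for all nonempty bundles, so a type in $\V^\circ$ receives $\varnothing$ or $G$. By (E), at each profile in $\prod_iA_i$ some bidder $i$ \emph{wins}, in the sense that \eqref{eq:win} holds.

\step{Step 1: two bidders.}
For $(s,y)\in A_1$ and $(t,z)\in A_2$, we have
\begin{equation}\label{eq:pair}
s<t<y\ \Longrightarrow\ z\le s,\qquad\qquad z<s<t\ \Longrightarrow\ y\ge t,
\end{equation}
because in either case bidder 2 cannot win. Let $O$ be the union of the open intervals from $s$ to $y$ over points of $A_1$ with $y>s$. By \eqref{eq:pair}, $O$ is also the union of the open intervals from $z$ to $t$ over points of $A_2$ with $z<t$. Moreover, at every value in $O$, bidder 1 overbids and bidder 2 underbids. Define $O'$ with the roles reversed. Then $O$ and $O'$ are disjoint.

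Let $(\alpha,\beta)$ be a component of $O$, and let $(s,y)\in A_1$ with $s\in(\alpha,\beta)$. Then $s<y\le\beta$. If $y<\beta$, then $y\in O$, so $z<y<t$ for some $(t,z)\in A_2$. Neither bidder wins at that profile. Hence $y=\beta<\infty$. Similarly, if $(t,z)\in A_2$ with $t\in(\alpha,\beta)$, then $\alpha\le z<t$. If $z>\alpha$, then $s<z<y$ for some $(s,y)\in A_1$, and again neither bidder wins. Hence $z=\alpha$.

The same applies to $O'$. A value outside $O\cup O'$ can be misreported only if it is an endpoint of a component, and these countably many values have probability zero. We obtain the bids in form $(iii)$. Each tie described there has positive probability, so the condition on tie-breaking is necessary.

\step{Step 2: three or more bidders.}
Take $k$ from Lemma~\ref{lem:zero}, and apply the description of bids in Step 1 to each system $(P_k,P_j)$, with $k$ as bidder 1. The sets $O$ and $O'$ are determined by $k$'s overbids and underbids, so they do not depend on $j$.

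Suppose $(\alpha,\beta)$ is a component of $O'$, and give every bidder a value in it. At least two bidders bid $\beta$, which exceeds all values, so nobody wins. Next suppose $(\alpha,\beta)$ is a component of $O$ with $\alpha>0$. Give $k$ the value $\alpha/2$, and give the others values in $(\alpha,\beta)$. Since $\alpha\notin O$, bidder $k$ bids at most $\alpha$. All bids are then at most $\alpha$ while at least two values exceed $\alpha$, so nobody wins. Thus $O'$ is empty and $O=(0,\theta)$ for some $\theta\ge0$. This is form $(ii)$. \qed

\subsection{Proof of Corollary~\ref{cor:two}}

A pair of strategies is an ex post equilibrium under every tie-breaking rule if and only if, at every type profile, every maximizer of the reported surplus settles the plays. In that case the closures of the graphs form a full system. By Theorem~\ref{th:structure}, either $(i)$ holds or all bids are multiples of $u_G$. In the latter case, giving $G$ to a highest bidder maximizes the reported surplus, so \eqref{eq:win} gives the condition in $(ii)$.

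The sufficiency of $(i)$ was shown in the proof of Theorem~\ref{th:all}. Under $(ii)$, if some bid is positive, then $G$ goes to a highest bidder and \eqref{eq:win} holds. If both bids are zero, the condition forces both types to be zero, and every allocation settles the profile.

Finally, a lone bidder who bids $v^\Sigma$ receives, for free, a bundle on which she bids $v(G)$. This is optimal. One who bids $yu_G$ receives $G$ if $y>0$, and may receive nothing if $y=0$. \qed

\subsection{Proof of Theorem~\ref{th:reserve}}

\step{Step 1: passing to net valuations.}
For any valuations $w_1,\dots,w_n$, the sums $\sum_j(w_j-r)(x_j)$ and $\sum_jw_j^r(x_j)$ have the same maximum over allocations, and the first is termwise at most the second. So a maximizer $x$ of the first also maximizes the second, and has $(w_j-r)(x_j)=w_j^r(x_j)$ for all $j$. This has two consequences.

First, an allocation that settles $(v_i,b_i)_i$ with reserve prices $r$ also settles $(v_i^r,b_i^r)_i$ without reserve prices. Second, if in addition $b_i^r=v_i^r$ for all $i$, then the allocation maximizes $\sum_iv_i^r(x_i)$ and has $(v_i-r)(x_i)=v_i^r(x_i)$ for each $i$. It therefore maximizes $\sum_i(v_i-r)(x_i)$. Prices depend on bids only through net bids. Hence an equilibrium in which $b_i^r=v_i^r$ almost surely has the truthful outcome.

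\step{Step 2: uniqueness.}
Suppose that the set $Z$ of goods with zero reserve price has at most one element. Let $(P_i)_i$ be the system of an equilibrium, and let $Q_i$ be the closure of $\{(v^r,b^r):(v,b)\in P_i\}$. The map $v\mapsto v^r$ is continuous, and it is onto $\V$ because $(v+r)^r=v$. By Step 1, $(Q_i)_i$ is a full system without reserve prices.

Fix a bidder $i$, plays of her opponents, and a nonempty bundle $S\supseteq Z$. Choose $\delta>0$ with $2\delta$ below every positive reserve price. For each $L$, take $(v,b)\in P_i$ with $v$ within $\delta$ of $Lu_S$. For large $L$, bidder $i$ demands only supersets of $S$. Adding goods to $S$ raises her value by at most $2\delta$ and her payment by more, so she receives exactly $S$. Maximality of the reported surplus gives
\[
b^r(S)\ge b^r(G)-B_{-i}(G).
\]
As $L\to\infty$, we have $v^r(G)\to\infty$. By Lemma~\ref{lem:bound}, applied to $Q_i$, it follows that $b^r(S)\to\infty$.

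Since $m\ge2$, the bundle $S$ can be chosen proper. Theorem~\ref{th:structure} therefore gives admissible families with $b^r=(v^r)^{\Sigma_i}$ for all plays. For the plays just constructed, $v^r(T)\le\delta$ whenever $T\subsetneq S$. Hence every nonempty $S\supseteq Z$ lies in every $\Sigma_i$. As $|Z|\le1$, every other bundle is the complement of such a set. By admissibility, each $\Sigma_i$ contains all bundles. So $b_i^r=v_i^r$ almost surely, and Step 1 applies.

\step{Step 3: two goods without reserve prices.}
Suppose $r_a=r_{a'}=0$ with $a\ne a'$. Let $\Sigma$ consist of the bundles that contain both goods or neither, and let each bidder bid $v_i^\Sigma$. Let $W$ be the maximal reported surplus. Fix $i$ and any allocation. Shrink each opponent's bundle to a member of $\Sigma$ on which she bids the same amount. If $i$ holds exactly one of $a$ and $a'$, the other is now unallocated, and we give it to her. These changes do not lower $i$'s objective, and they put her bundle in $\Sigma$. So her objective is never above $W$. Since $b_i\le v_i$, the chosen allocation settles the profile and has $b_i(x_i)=v_i(x_i)$ for all $i$. The strategies thus form an equilibrium whose true net surplus is $W$.

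With positive probability, $v_1$ is close to $u_{\{a\}}$, $v_2$ is close to $u_{\{a'\}}$, and all other types are close to zero. Then $W$ is close to $1$, while the maximal net surplus is close to $2$. The equilibrium does not have the truthful outcome. \qed

\subsection{Proof of Theorem~\ref{th:domains}}

Let $(P_i)_i$ be the system of an equilibrium. By Step 1 of the preceding proof, it suffices to show that $b^r=v^r$ for every play whose type has all marginal values below $H$.

\step{Step 1: inactive bidders.}
The zero valuation lies in each support, so each $P_i$ contains a play with $v(G)<\min_ar_a$. Such a type never receives a good. At a profile of such plays, the maximal reported surplus is therefore zero, so each of them has $b^r=0$. In what follows, bidders who are not mentioned are given plays of this kind.

\step{Step 2: every additive type with item values in $[0,H)$ occurs in $P_i$.}
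Fix such a type. Choose $h_0<h<H$, with $h_0$ above its item values and above all reserve prices. Choose $\delta>0$ with $4\delta<h-h_0$. Take two other bidders $j$ and $k$, with plays $(w_j,c_j)$ and $(w_k,c_k)$ whose types are within $\delta$ of $h\kappa$. Let them receive $Y$ and $Z$ when $i$ is inactive. A hat denotes subtraction of $r$.

Let $X\ne\varnothing$, and let $Y',Z'$ be disjoint subsets of $G\setminus X$. The objectives of $j$ and $k$ give
\begin{align*}
\hat w_j(Y)+\hat c_k(Z)&\ge\hat w_j(G\setminus Z')+\hat c_k(Z'),\\
\hat c_j(Y)+\hat w_k(Z)&\ge\hat c_j(Y')+\hat w_k(G\setminus Y').
\end{align*}
The sets $G\setminus Z'$ and $G\setminus Y'$ cover $G$ and both contain $X$, while $Y$ and $Z$ are disjoint. Since $h\kappa-r$ is additive and nonnegative, adding the inequalities gives
\[
\bigl[\hat c_j(Y)+\hat c_k(Z)\bigr]-\bigl[\hat c_j(Y')+\hat c_k(Z')\bigr]\ge h|X|-r(X)-4\delta.
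\]
Against these two plays, therefore, $r(X)+p_i(X)>h_0|X|$. Any play $(v,b)\in P_i$ with $v\le h_0\kappa$ receives nothing, and $j$'s objective then gives $b(G)-r(G)\le w_j(G)+c_k(G)$. Bids are thus bounded near the given additive type. That type is a limit of types in $P_i$, and $P_i$ is closed, so it occurs in $P_i$.

\step{Step 3: types who value one good.}
Fix a good $a$, and consider types $(r_a+s)u_{\{a\}}$ with $0<s<H-r_a$. Such a type receives either $\varnothing$ or $\{a\}$. When all opponents are inactive she receives $\{a\}$, so her bid satisfies $b^r(G)=b(\{a\})-r_a$. Call this number $y$.

When two such bidders meet, one of them receives $a$, since otherwise neither objective is maximized. If $i$ wins against $j$, then \eqref{eq:win} holds for the pair. Moreover, $i$'s objective gives $s_i\ge s_i+b_j^r(G\setminus\{a\})$, so the loser has $b_j^r=y_ju_{\{a\}}$.

Suppose a play of $i$ has $y>s$. Give two other bidders the same net value $t\in(s,y)$, with $t<H-r_a$. By \eqref{eq:win}, each of them loses when paired with $i$, so each has a net bid of at most $s<t$. Then neither can win against the other. Suppose instead that $y<s$, and take $t\in(y,s)$. Each of the two wins when paired with $i$, so each has a net bid of at least $s>t$. Again neither can win against the other. Hence $y=s$. Every such play loses to a higher type, so $b^r=su_{\{a\}}=v^r$.

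\step{Step 4: additive prices determine a net bid.}
Let $E\subseteq G$. Let $(v,b)\in P_i$ have all marginal values below $H$, and zero marginal values for goods outside $E$. Suppose that for every additive price function $q$ with $q_a\in(r_a,H)$ on $E$ and $q_a=r_a$ elsewhere, some plays of the opponents give $r+p_i=q$. We claim that $b^r=v^r$.

Let $\mathcal Q$ be the convex set of additive prices with $q_a\in[r_a,H)$ on $E$ and $q_a=r_a$ elsewhere. By \eqref{eq:demand} and continuity, $D(v,q)\cap D(b,q)\ne\varnothing$ for all $q\in\mathcal Q$. The convex piecewise linear functions
\[
f_v(q)=\max_S\{v(S)-q(S)\},\qquad f_b(q)=\max_S\{b(S)-q(S)\}
\]
therefore have a common subgradient at each point of $\mathcal Q$. Along any segment in $\mathcal Q$, their derivatives agree at all but finitely many points. So $f_v-f_b$ is constant on $\mathcal Q$.

Choose $h<H$ above all reserve prices and all marginal values of $v$. For a bundle $S$, let $q^S$ equal $h$ on $E\setminus S$ and $r$ elsewhere. At these prices $v$ demands only subsets of $S$, and $b$ demands one of them as well. Thus $f_v(q^S)=v^r(S)$ and $f_b(q^S)=b^r(S)$. Taking $S=\varnothing$ shows that the constant is zero, which proves the claim.

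\step{Step 5: induction on the number of valued goods.}
We show that $b^r=v^r$ for every play of an additive type whose item values lie in $(r_a,H)$ on a nonempty set $E$ and are zero elsewhere. Step 3 covers $|E|=1$. If $|E|\ge2$, split $E$ into two nonempty parts and assign one to each of two opponents. Give each of them the additive type with values $q_a$ on her part and zero elsewhere. By induction their net bids are truthful, so $r+p_i=q$. Step 4 then applies.

In particular, one additive opponent can generate any prices $q\in\prod_a(r_a,H)$. Step 4 with $E=G$ now gives $b^r=v^r$ for every play whose marginal values are below $H$. \qed

\end{document}
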